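# Exact Polaron Ground States in a Two-Orbital Model of Electron Doped Manganites

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ground state of the two-orbital double exchange (DE) model of electron doped CaMnO₃ when the lattice binding energy Λ is at least ten times the hopping t. The model includes classical core spins, superexchange J, Jahn-Teller and breathing distortions, and an intersite repulsion. We prove a lower bound on the energy that holds for every spin texture, every correlated electronic state and every doping x. For a repulsion of finite range it is attained at low doping, and it identifies all the ground states as gases of polarons in a G-type antiferromagnet. For J ≥ t²/(6Λ) the polarons occupy one site, and the spontaneous moment is exactly x μ_B per Mn. For t³/(8Λ²) ≤ J ≤ t²/(12Λ) they occupy seven sites, and the moment is exactly 7x μ_B. In the narrow band limit, with a repulsion of sufficient range, the sharp boundaries of the two regimes are t²/(ΛJ) = 7.20 and 9.38. Between them a polaron with tilted spins lies below both.

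## I. Introduction

The manganites Ca₁₋ₓRₓMnO₃, with R trivalent, provide a simple setting for the competition between DE and superexchange. The parent compound is a G-type antiferromagnet (AF). Each R ion adds one $e_g$ electron, which can move only between Mn ions whose spins are not antiparallel. Three outcomes have been proposed for small x: i) a uniformly canted structure [1], ii) separation into ferromagnetic (FM) and AF regions [2], and iii) magnetic polarons [3,4].

Aliaga *et al.* [5] measured the magnetization of Ca₁₋ₓYₓMnO₃ and found about 0.85 μ_B per added electron for x ≲ 0.03, and 7.1 μ_B for x ≈ 0.07–0.1. They assigned these values to a single-site polaron (1 μ_B) and to a seven-site polaron built around a reversed spin (7 μ_B), and they argued against the other two scenarios. The La series behaves similarly [6]. The polaron states were proposed in Ref. 5 but not derived from a Hamiltonian.

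The closest theoretical work is that of Chen and Allen [7]. They studied one electron in a two-orbital model with lattice coupling and infinite Hund and Hubbard energies, and found the seven-site polaron to be the best of a list of mostly collinear clusters. They left open whether the polarons attract and phase separate, a question that requires Coulomb terms. Variational and density functional calculations also support the seven-site state [8,9], and Coulomb effects have been estimated in a one-orbital model [10]. All these studies compare selected configurations.

In this paper we minimize over all configurations, at finite electron density, for strong lattice coupling. We show that both polaron gases of Ref. 5 are exact ground states, we prove that their moments are 1 and 7 μ_B per electron, and we locate the boundaries between them.

Our method draws on several earlier ideas. These are cluster lower bounds [11], expansion about localized polarons in the adiabatic Holstein model [12], the use of repulsion to exclude polaron binding [13], and the local canting instability of a frustrating defect [14].

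## II. Model

We take a periodic cubic lattice of L³ sites, with L even and large, and N = xL³ electrons. Distances are counted in nearest-neighbor steps.

Each site has a classical unit spin $\mathbf S_i$ and two $e_g$ orbitals. The Hund coupling is infinite and double occupancy is forbidden. The orbitals $3\alpha^2-r^2$ (α = x, y, z) are real unit vectors $e_\alpha$ in the orbital plane, with $e_\alpha\cdot e_\beta=-1/2$ for α ≠ β. For a bond b = (i,j) along α we write $e_b=e_\alpha$, and $d_{ib}$ annihilates that orbital at site i. The Hamiltonian is

$$
\begin{aligned}
\mathcal H={}&-t\sum_b\left(\Omega_b\,d^\dagger_{ib}d_{jb}+{\rm h.c.}\right)+2J\sum_b g_b+\sum_{i<j}V_{ij}\hat n_i\hat n_j\\
&+\sum_i\left[\mathbf Q_i^2+q_i^2-2\sqrt{E_{JT}}\,\mathbf Q_i\cdot\hat{\boldsymbol\tau}_i-2\sqrt{E_B}\,q_i\hat n_i\right].
\end{aligned}\tag{1}
$$

Here $\Omega_b$ is the overlap of the spinors of $\mathbf S_i$ and $\mathbf S_j$, including its Berry phase, and

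$$g_b=|\Omega_b|^2=\tfrac12(1+\mathbf S_i\cdot\mathbf S_j).$$

The Néel state has all $g_b=0$. The operator $\hat{\boldsymbol\tau}=(\hat\tau^z,\hat\tau^x)$ is the orbital pseudospin.

The distortions are classical, and they are independent on different sites, unlike the shared oxygen displacements of Ref. 7. Minimizing over them replaces the last line of Eq. (1) by

$$-\sum_i\left(E_{JT}|\langle\hat{\boldsymbol\tau}_i\rangle|^2+E_Bn_i^2\right)\ \ge\ -\Lambda\sum_i n_i^2,\tag{2}$$

where $n_i=\langle\hat n_i\rangle$ and $\Lambda=E_{JT}+E_B$. Equality holds when each site carries a single real orbital. We call the resulting total energy $\mathcal E$.

The repulsion is translation invariant and nonnegative. We require $V_{ij}\ge 8t$ up to distance R, with R = 3 unless otherwise stated. We use the abbreviations

$$\Delta=2\Lambda,\qquad \epsilon=\frac t\Delta,\qquad \kappa=\frac{t^2}{\Delta},\qquad k=\frac{\kappa}{2J}=\frac{t^2}{4\Lambda J}.\tag{3}$$

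The total moment, in units of μ_B, is $\mathbf M=\sum_i(3+n_i)\mathbf S_i$. A field adds $-hM_z$ to the energy.

A *star* is a site (its center) together with its six neighbors (its leaves). Six *star bonds* join the center to the leaves. Thirty *outer bonds* leave the star: 6 axial ones to sites of type (2,0,0), and 24 diagonal ones to sites of type (1,1,0).

The single-site polaron is an electron in a real orbital at one site of the Néel state. The seven-site polaron is obtained by reversing one spin. Its star is then FM and no hopping leads out of it. We place one electron in the star, in the lowest state with central occupation at least 1/2. The two energies are

$$E_1=-\Lambda,\qquad E_7=-\Lambda-B+12J,\tag{4}$$

which defines B. We show below that $2.94\kappa\le B\le3\kappa$ for Λ ≥ 10t.

## III. Results

Throughout we assume Λ ≥ 10t. We distinguish two regimes, labeled by the moment μ per electron:

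$$
\text{(I)}\quad J\ge\frac{t^2}{6\Lambda},\ \ \mu=1;\qquad\qquad
\text{(II)}\quad \frac{t^3}{8\Lambda^2}\le J\le\frac{t^2}{12\Lambda},\ \ \mu=7.\tag{5}
$$

They correspond to k ≤ 3/2 and to 3 ≤ k ≤ 1/ε.

**Result 1 (energy bound).** In either regime, for any N, any spins and any electronic state, there is a set of centers c, at mutual distances greater than R, such that

$$\mathcal E\ \ge\ NE_\mu+\frac J{25}\sum_bD_b+\frac t6\Big(\sum_cP_c+{\sum_j}'n_j\Big).\tag{6}$$

Here $P_c$ is the probability that the star of c does not contain exactly one electron. The primed sum runs over the *free* sites, which are those outside all the stars. The quantity $D_b$ equals $g_b$, except on the star bonds in regime II, where $D_b=1-g_b$.

**Result 2 (ground states).** Let $V_{ij}$ vanish beyond distance 3. Take x ≤ 1/12 and L a multiple of 12 in regime I, or x ≤ 1/38 and L a multiple of 38 in regime II. Then the ground state energy is exactly $NE_\mu$.

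In regime I every ground state is the Néel state with N single-site polarons. In regime II every ground state is the Néel state with N isolated reversed spins, exactly one electron in each of their stars, and no electrons elsewhere.

Thus no ground state is canted, and none contains a FM region larger than a star.

**Result 3 (magnetization).** Allow any tail in $V_{ij}$. Choose an arrangement of N polarons on one sublattice, at mutual distances at least 4, and let w be its repulsion energy per electron. For 0 < h ≤ t/72, every ground state in the field satisfies

$$\mu x-\frac{wx}{h}\ \le\ \frac{M_z}{L^3}\ \le\ \mu x+\frac{wx}{h}+\frac{75h}{J}.\tag{7}$$

Under the conditions of Result 2 we can take w = 0. Letting L → ∞ and then h → 0 gives the spontaneous moment $M_0=x$ or $M_0=7x$ exactly.

For w > 0, the choice $h=(wxJ/75)^{1/2}$, when it is allowed, gives μ per electron with an error of at most $2[75w/(xJ)]^{1/2}$. This error tends to zero in two cases:

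i) for an exponentially screened repulsion, as x → 0;

ii) for the repulsion of range 3 and any fixed x ≤ 1/12, as Λ/t → ∞ at fixed k and $V_{ij}/t$.

The second case includes x ≈ 0.07–0.08, where the 7 μ_B slope is observed.

**Result 4 (sharp thresholds).** Define

$$k_1(\gamma)=\tfrac12\Big[2\gamma+5-\sqrt{(2\gamma+5)^2-16(\gamma+1)}\Big],\qquad k_2(\gamma)=\frac{4(\gamma-1)}{2\gamma-3}.\tag{8}$$

Let G be the Green function of the cubic lattice Laplacian, and set

$$Y=G(0,0,0)+G(2,0,0)-2G(1,1,0),\qquad \gamma_\infty=Y^{-1}-1.\tag{9}$$

The known values [15] G(0,0,0) = 0.252731, G(2,0,0) = 0.042889 and G(1,1,0) = 0.055191 give $\gamma_\infty=4.398$. Hence

$$k_1^*=k_1(\gamma_\infty)=1.800,\qquad k_2^*=k_2(\gamma_\infty)=2.345.\tag{10}$$

(a) Fix $k<k_1^*$ and μ = 1, or $k>k_2^*$ and μ = 7. There is an odd R such that, for all sufficiently small ε, Eq. (6) holds with 1/25 replaced by a positive constant depending on k. For a repulsion of range R, the conclusions of Result 2 and $M_0=\mu x$ then hold for $x\le(R+3)^{-3}$, with L a multiple of R + 3.

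(b) Fix $k>k_1^*$ and μ = 1, or $k<k_2^*$ and μ = 7. For any repulsion of finite range and sufficiently small ε and x, the ground state energy is strictly below $NE_\mu$. In particular, for $k_1^*<k<k_2^*$ a gas of tilted polarons lies below both collinear gases.

## IV. Discussion

The proof of Eq. (6) has three parts. We first reduce the many-electron problem to a single star. We then bound the energy of the star by a Heisenberg energy. Finally we treat the frustration of that Heisenberg energy as a resistor network problem.

*Reduction to stars.* Let $f(n)=\Lambda n(1-n)$ and $\nu_{ib}=\langle d^\dagger_{ib}d_{ib}\rangle$. Since $\sum_{b\ni i}e_be_b^T$ is three times the identity, $\sum_{b\ni i}\nu_{ib}=3n_i$. By Eq. (2),

$$\mathcal E+\Lambda N\ \ge\ \sum_if(n_i)+\langle\mathcal H_t\rangle+2J\sum_bg_b+\sum_{i<j}V_{ij}\langle\hat n_i\hat n_j\rangle,\tag{11}$$

where $\mathcal H_t$ is the hopping term.

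To choose the centers, go through the sites with $n_i>1/2$ in order of decreasing $n_i$. Accept a site if it is farther than R from all those already accepted. Since R ≥ 3, the stars are disjoint and every outer bond ends at a free site.

A free site with $n_j\le1/2$ has $f(n_j)\ge5tn_j$. A free site with $n_j>1/2$ has a center c within distance R with $n_c\ge n_j$, so that $\langle\hat n_j\hat n_c\rangle\ge 2n_j-1$. For such a site,

$$f(n_j)+V_{jc}\langle\hat n_j\hat n_c\rangle\ \ge\ f(n_j)+8t(2n_j-1)\ \ge\ 5tn_j.\tag{12}$$

The last step holds at $n_j=1/2$ and at $n_j=1$, and hence in between by concavity. The pairs (j,c) used here are distinct from each other and from the pairs inside the stars.

By the Schwarz inequality, the hopping energy of a bond is at least $-2t(g_b\nu_{ib}\nu_{jb})^{1/2}$. Between two free sites this is at least $-t(\nu_{ib}+\nu_{jb})$. On an outer bond, from a leaf l to a free site j, we use

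$$2t\sqrt{g_b\nu_{lb}\nu_{jb}}\ \le\ \tfrac{2t}3\,g_b\nu_{lb}+\tfrac{3t}2\,\nu_{jb}.\tag{13}$$

Each free site is therefore charged at most $\tfrac92tn_j$, which leaves $\tfrac12tn_j$ from the available $5tn_j$.

The first term on the right of Eq. (13) acts on the leaf as a potential $-v_l$, where

$$v_l=\tfrac{2t}3\sum_{b\ \text{outer at}\ l}g_b\,e_be_b^T,\qquad 0\le v_l\le2t.$$

Let K be the one-body operator made of these potentials and the hopping on the six star bonds. The hopping part has norm at most $\sqrt3\,t$.

For a state ω of the star, with electron number $\hat m$ and center labeled 0, define

$$F(\omega)=\tilde f(n_0)+\sum_lf(n_l)+\langle K\rangle+4t\langle\hat m(\hat m-1)\rangle .\tag{14}$$

Here $\tilde f(n)=f(n)$ for n ≥ 1/2, and $\tilde f(n)=\Lambda/4$ otherwise. The reduced state $\omega_c$ of each chosen star has $n_0>1/2$, so replacing f by $\tilde f$ does not change its energy. We have shown that

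$$\mathcal E+\Lambda N\ \ge\ \sum_cF(\omega_c)+2J\sum_bg_b+\frac t2{\sum_j}'n_j.\tag{15}$$

The functional F is concave, and $\omega_c$ is a mixture of pure states of definite m. It is therefore enough to bound F on such states.

For m = 0 we have F = Λ/4. For m ≥ 2 we have $F\ge(4-\sqrt3-2)tm>t/2$.

For m = 1, put $p=1-n_0$ and $y=\sqrt{p(1-p)}$. The hopping energy is at least $-2\sqrt3\,ty$, and $\sum_lf(n_l)\ge\Lambda y^2$. If $n_0\le1/2$, it follows that

$$F\ \ge\ \frac\Lambda4+\Lambda y^2-2\sqrt3\,ty-2t\ \ge\ \frac\Lambda4-\frac{3t^2}\Lambda-2t\ \ge\ \frac t5.\tag{16}$$

Thus $F\ge t/5$ unless the star holds one electron with $n_0>1/2$.

*One electron in a star.* For fixed spins, let ψ minimize F over all one-electron states. An electron placed at the center has F = 0. Hence F(ψ) ≤ 0, and ψ has $n_0>1/2$.

Let $K_\psi$ be K plus the site energies $-\Delta n_i$, with $n_i$ the occupations in ψ. Concavity gives, for any normalized ψ′,

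$$F(\psi')\le F(\psi)+\langle\psi'|K_\psi|\psi'\rangle-\langle\psi|K_\psi|\psi\rangle .$$

So ψ is a ground state of $K_\psi$, and every ground state of $K_\psi$ is also a minimizer. The star has no loops, so the phases of $\Omega_b$ can be absorbed in the leaves. Then $K_\psi$ is real, and we may take ψ real.

Let $\hat\psi$ be the normalized orbital at the center. Define $\xi_l=(e_l\cdot\hat\psi)^2$, where star bonds are labeled by their leaves. For some angle θ, the three directions α = 0, 1, 2 have

$$\xi_\alpha=\cos^2(\theta-2\pi\alpha/3),\qquad \sum_l\xi_l=3 .$$

Using $1-\sum_in_i^2\ge2y^2$ and the Schwarz inequality,

$$F(\psi)\ \ge\ \Delta y^2-2tp-2ty\Big(\sum_lg_l\xi_l\Big)^{1/2}.\tag{17}$$

Since F(ψ) ≤ 0 and $p\le2y^2$, this gives $y\le\sqrt3\,t/(\Lambda-2t)\le\sqrt3/8$. Therefore p < 1/20.

Now insert $p\le\frac{20}{19}y^2$ in Eq. (17) and minimize over y. We obtain the bound needed in regime I:

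$$F(\psi)\ \ge\ -\frac{\kappa}{1-40\epsilon/19}\sum_lg_l\xi_l.\tag{18}$$

The estimate (17), without the term 2tp, also applies to the seven-site polaron itself. It gives B ≤ 3κ and a total leaf occupation $p\le4t^2/\Lambda^2$.

For regime II we compare ψ with a state of the FM star. Write the lowest eigenvalue of $K_\psi$ as $\lambda=-\Delta(1-p)-s$, where s ≥ 0. Define $A_l=\Delta(1-p-n_l)+s$. Then

$$0.9\Delta\le A_l\le\Delta+s,\qquad A_l-v_l\ge0.8\Delta .$$

Eliminating the leaves from the eigenvalue equation gives

$$s=t^2\sum_lg_l\xi_l\;e_l\cdot(A_l-v_l)^{-1}e_l .\tag{19}$$

Hence $s\le\frac{15}4\epsilon^2\Delta$. We also have the matrix inequality

$$(A_l-v_l)^{-1}\le A_l^{-1}+\frac{v_l}{0.72\Delta^2}.$$

Let $K^*$ have the same site energies as $K_\psi$, but with $g_l=1$ and $v_l=0$. Consider the real vector φ with

$$\varphi_0=\hat\psi,\qquad \varphi_l=t\,e_l(e_l\cdot\hat\psi)/A_l .$$

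Its norm satisfies $1\le\|\varphi\|^2\le1+\frac{15}4\epsilon^2$. By Eq. (19),

$$
\begin{aligned}
\langle\varphi|K^*-\lambda|\varphi\rangle&=s-t^2\sum_l\frac{\xi_l}{A_l}\\
&\le-t^2\sum_l\frac{\xi_l(1-g_l)}{A_l}+\frac{\epsilon^2}{0.72}\sum_le_l\cdot v_le_l .
\end{aligned}\tag{20}
$$

We have $F(\psi)=\lambda+\Lambda+\Lambda\sum_in_i^2$. The normalized φ is a trial state for the seven-site polaron, and Eq. (2) is an equality for it. Its occupations $n_i'$ obey $-n_i'^2\le n_i^2-2n_in_i'$. Therefore

$$-B\ \le\ F(\psi)+\frac{\langle\varphi|K^*-\lambda|\varphi\rangle}{\|\varphi\|^2}.$$

In $e_l\cdot v_le_l$ the axial bond has weight 1 and each diagonal bond has weight 1/4. Combining these relations gives

$$F(\psi)\ \ge\ -B+\frac{\kappa}{(1+15\epsilon^2/4)^2}\sum_l\xi_l(1-g_l)-2J\eta\Big(\sum_{\rm axial}g_b+\frac14\sum_{\rm diag}g_b\Big),\tag{21}$$

with $\eta=\frac{25}{27}k\epsilon$.

Since ε ≤ 1/20, the coefficient of the first sum is at least 0.98κ. When all $g_b=0$, F(ψ) = 0, and Eq. (21) gives B ≥ 2.94κ. In particular $E_7+\Lambda<0$ whenever $k>k_2^*$.

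*The frustrated spin problem.* Add to F the superexchange of the star bonds and outer bonds. For every one-electron state, Eqs. (18) and (21) give

$$\frac{F+2J\sum g_b-(E_\mu+\Lambda)}{2J}\ \ge\ \sum_bC_bD_b ,\tag{22}$$

with the following coefficients.

| | star bond | diagonal bond | axial bond |
|---|---|---|---|
| regime I | $1-k\xi_l/(1-40\epsilon/19)$ | 1 | 1 |
| regime II | $k\xi_l/(1+15\epsilon^2/4)^2-1$ | $1-\eta/4$ | $1-\eta$ |

Some star coefficients can be negative. For the $x^2-y^2$ orbital, for example, DE does not act on the two vertical bonds. The six star bonds therefore cannot be treated independently of the surrounding spins.

Let $\mathbf s_i=\pm\mathbf S_i$ be the staggered spins, with the sign also reversed at the center in regime II. Then $D_b=|\mathbf s_i-\mathbf s_j|^2/4$ on every bond. The right side of Eq. (22) is the power dissipated in a network with conductances $C_b$. We bound it for arbitrary vectors $\mathbf s_i$.

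Shift the vectors so that $\mathbf s_0=0$. Write the values on opposite leaves as $\mathbf a_\alpha\pm\mathbf b_\alpha$, and let $\bar{\mathbf a}$ be the mean of the $\mathbf a_\alpha$. Let $\mathcal N_r$ consist of the bonds, other than the star bonds, with both ends within distance r of the center. By cubic symmetry, the minimum of $\sum_{\mathcal N_r}|\mathbf s_i-\mathbf s_j|^2$ at fixed leaf values has the form

$$2\gamma_r\sum_\alpha|\mathbf a_\alpha-\bar{\mathbf a}|^2+2\gamma_r'\sum_\alpha|\mathbf b_\alpha|^2.\tag{23}$$

The set $\mathcal N_2$ is that of the outer bonds. The axial bonds contribute nothing to the minimum. Each of the twelve diagonal sites joins two leaves with conductance 1/2. Summing over the twelve pairs gives $\gamma_2=3$ and $\gamma_2'=2$.

Give the star bonds conductances $C_\alpha$, and let the surrounding network have constants γ and γ′. The total form is nonnegative in the $\mathbf b_\alpha$ if $C_\alpha+\gamma'\ge0$. In the $\mathbf a_\alpha$ it is proportional to

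$$\sum_\alpha(C_\alpha+\gamma)|\mathbf a_\alpha|^2-\frac\gamma3\Big|\sum_\alpha\mathbf a_\alpha\Big|^2 .$$

By the Schwarz inequality, this is nonnegative if and only if

$$C_\alpha+\gamma>0\ \text{ for all }\alpha,\qquad \sum_\alpha\frac1{C_\alpha+\gamma}\le\frac3\gamma .\tag{24}$$

The elementary symmetric functions of the three $\xi_\alpha$ are $3/2$, $9/16$ and $\cos^2(3\theta)/16$. The sum in Eq. (24) is the second symmetric function of the numbers $C_\alpha+\gamma$ divided by their product. Only the product depends on θ, so the worst orbital is easily found.

For $C_\alpha=1-k\xi_\alpha$ the worst orbital is $3z^2-r^2$, with ξ = (1, 1/4, 1/4). Equation (24) becomes

$$k<\gamma+1,\qquad k^2-(2\gamma+5)k+4(\gamma+1)\ge0,$$

which is $k\le k_1(\gamma)$.

For $C_\alpha=k\xi_\alpha-1$ and γ > 3/2, the worst orbital is $x^2-y^2$, with ξ = (0, 3/4, 3/4). Equation (24) becomes

$$\frac1{\gamma-1}+\frac2{\gamma-1+3k/4}\le\frac3\gamma,$$

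which is $k\ge k_2(\gamma)$.

We now check that the form in Eq. (22) remains nonnegative when 0.02 is subtracted from every $C_b$.

In regime I, divide the reduced conductances by 0.98. Then γ = 3 and γ′ = 2, and the effective k is at most

$$\frac{(19/17)(1.5)}{0.98}<1.72<k_1(3)=1.725 .$$

This is also below 1 + γ′, as the condition on the $\mathbf b_\alpha$ requires.

In regime II, divide by 1.02. The axial conductances remain positive because η ≤ 25/27. The effective k is at least 0.98k/1.02. The network constants are γ = 3(0.98 − η/4)/1.02 and γ′ = 2γ/3. There are two cases:

i) For 3 ≤ k ≤ 4 we have η ≤ 5/27 and γ ≥ 2.74. Then $k_2(\gamma)<2.81$, while the effective k exceeds 2.88.

ii) For 4 ≤ k ≤ 1/ε we have γ ≥ 2.2. Then $k_2(\gamma)<3.43$, while the effective k exceeds 3.84.

In both cases γ′ > 1. Thus, in both regimes, every one-electron state obeys

$$F+2J\sum g_b-m(E_\mu+\Lambda)\ \ge\ \frac J{25}\sum D_b,\tag{25}$$

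where the sums run over the 36 star and outer bonds.

For m ≠ 1, Eq. (25) holds with an extra t/6 on the right. To see this, use $F\ge t/5$ and $E_\mu+\Lambda\le0$. The only terms not already covered by $2Jg_b$ are the six star bonds in regime II, and these contribute at most 6J/25 < t/30.

Average Eq. (25) over the pure components of each $\omega_c$ and insert it in Eq. (15). The 36-bond sets of different centers are disjoint, and all remaining bonds have $D_b=g_b$. Finally, $N=\sum_c\langle\hat m_c\rangle+\sum_j'n_j$ and $E_\mu+\Lambda\le0$. This proves Eq. (6).

*Ground states and magnetization.* For the repulsion of range 3, single-site polarons do not interact at distances of 4 or more. Seven-site polarons do not interact at distances of 6 or more. Such arrangements have energy $NE_\mu$.

Suitable positions $(i_1,i_2,i_3)$ are given, respectively, by

$$i_1+3i_2+5i_3\equiv0\pmod{12},\qquad i_1+11i_2+7i_3\equiv0\pmod{38}.\tag{26}$$

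The second set is Minkowski's lattice packing of octahedra [16]. All the coefficients are odd, so each set lies on one sublattice and all distances in it are even. In the first case the six unit vectors have distinct residues, which excludes distance 2. In the second case the 19 vectors of length 0 or 2 have distinct residues, which excludes distances 2 and 4.

Equation (6) shows that these arrangements are ground states. It also shows that every ground state has $D_b=P_c=0$ and empty free sites. In regime II this is the statement of Result 2. In regime I it forces the Néel state, in which the hopping vanishes, and Eq. (11) then requires $n_i=0$ or 1. This proves Result 2.

Well separated polarons have the same energy on either sublattice. The transfer between sublattices proposed in Ref. 5 therefore connects degenerate ground states.

To bound the moment, let $\tilde{\mathbf S}_i=\mathbf S_i$, except at the centers in regime II, where $\tilde{\mathbf S}_c=-\mathbf S_c$. Then

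$$\sum_i\tilde{\mathbf S}_i=\frac16\sum_b(\tilde{\mathbf S}_i+\tilde{\mathbf S}_j),\qquad |\tilde{\mathbf S}_i+\tilde{\mathbf S}_j|=2\sqrt{D_b}.$$

The number of centers is at most $N+\sum_cP_c$. Each reversed core spin adds at most 6 to $|\mathbf M|$, and each electron adds at most 1. Hence

$$|\mathbf M|\le\mu N+6\sum_cP_c+\sum_b\sqrt{D_b}.\tag{27}$$

Combine this with Eq. (6) and minimize over each of the 3L³ variables $D_b$. For h ≤ t/72, every state satisfies

$$\mathcal E-2hM_z\ \ge\ N(E_\mu-2\mu h)-75L^3h^2/J.\tag{28}$$

The trial arrangement, with its moments along the field, shows that a ground state has

$$\mathcal E-hM_z\le N(E_\mu+w-\mu h).$$

Together with $\mathcal E\ge NE_\mu$, this gives the lower bound in Eq. (7). Subtracting Eq. (28) gives the upper bound.

It remains to estimate w. For a screened repulsion, a regular array of polarons makes w exponentially small in $x^{-1/3}$. For the repulsion of range 3, use the first set in Eq. (26). Two electrons then interact only if one of them is on a leaf, so

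$$w\le\frac{4t^2}{\Lambda^2}\sum_jV_{ij},\qquad \frac wJ\le\frac{16k}{\Lambda}\sum_jV_{ij}.$$

This completes Result 3.

*Sharp thresholds.* We first show that $\gamma_r$ increases to the value $\gamma_\infty$ of Eq. (9).

Place charges $\sigma_l$ on the leaves, equal on opposite leaves and with zero sum. The potential $u=G\sigma/Y$ vanishes at the center and equals σ on the leaves. Its Dirichlet sum over the whole lattice is $|\sigma|^2/Y$. The star bonds account for $|\sigma|^2$ of this, which leaves $\gamma_\infty|\sigma|^2$.

Any other field with the same leaf values and a finite Dirichlet sum grows at most linearly with distance, whereas ∇u decays as the inverse fourth power. Summation by parts therefore has no boundary term, and it shows that u is the minimizer.

The $\gamma_r$ increase with r, and restricting u to $\mathcal N_r$ shows that they are at most $\gamma_\infty$. A subsequence of the minimizers on $\mathcal N_r$ converges pointwise to a field on the whole lattice, so the limit of $\gamma_r$ is also at least $\gamma_\infty$.

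For part (a), choose r such that $k<k_1(\gamma_r)$ or $k>k_2(\gamma_r)$, and take R = 2r − 1. The networks $\mathcal N_r$ of different centers then share no bonds. Include their superexchange in Eq. (22).

As ε → 0 at fixed k, the conductances tend to 1 on $\mathcal N_r$, and to $1-k\xi_l$ or $k\xi_l-1$ on the star. Equation (24) holds strictly for all θ. So does the condition on the $\mathbf b_\alpha$, because $\gamma_r'\ge2$. A positive constant can therefore be subtracted from all the conductances, and the previous argument applies. A cubic array of spacing R + 3 attains the bound and lies on one sublattice.

For part (b), Eq. (24) fails at $\gamma_\infty$ for the worst orbital. Hence some real field $\phi_i$ makes the network form negative. Outside the star it equals a constant plus a potential of the type u. By subtracting the constant and truncating u, we may take it to have finite support.

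Starting from the collinear polaron, rotate each spin about a fixed transverse axis by the angle $\zeta\phi_i$. Then $D_b=\sin^2[\zeta(\phi_i-\phi_j)/2]$. Give the electron the amplitudes $\hat\psi$ at the center and $\epsilon\sqrt{g_l}\,e_l(e_l\cdot\hat\psi)$ on the leaves, in the gauge where the hopping is real. After normalization, its energy is

$$-\Lambda+2J\sum_bg_b-\kappa\sum_lg_l\xi_l+O(\kappa\epsilon^2).\tag{29}$$

At ζ = 0 the explicit terms equal $E_1$, or $-\Lambda+12J-3\kappa\le E_7$. For a small fixed ζ they decrease by a fixed multiple of J. The error is $O(J\epsilon^2)$, so the total is below $E_\mu$ for small ε. Distant copies of this tilted polaron do not interact. This proves Result 4.

*Role of the repulsion.* The intersite repulsion cannot simply be omitted. Set $V_{ij}=0$, and consider FM planes stacked antiferromagnetically, with a checkerboard of $x^2-y^2$ electrons in each plane. Apply to this state the unitary operator

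$$\exp\Big[\epsilon\sum(d^\dagger_{jb}d_{ib}-{\rm h.c.})\Big],$$

where the sum runs over the in-plane bonds from occupied sites i to empty sites j. The expansion in nested commutators of local terms converges for small ε, and gives the energy per electron

$$-\Lambda-3\kappa+8J+O(\kappa\epsilon).$$

For fixed k > 4/3 and small ε, this is below both $E_1$ and $E_7$. A macroscopic domain of this phase in the Néel background then has lower energy than either polaron gas.

*Comparison with experiment.* The following is an estimate and is not used in the proofs. In Eq. (29), the Mn³⁺–Mn⁴⁺ exchange averaged over the six bonds is $J_{43}=J(1-k/2)$. The thresholds of Eq. (10) correspond to $J_{43}/J=+0.10$ and $-0.17$.

The mean field analysis of Ref. 5 gives first-neighbor constants of −134 mol/emu for Mn⁴⁺–Mn⁴⁺ and +215 mol/emu for Mn³⁺–Mn⁴⁺. With ionic moments of 3 and 4 μ_B, these correspond to $J_{43}/J\approx-2.1$, or k ≈ 6. The fitted interactions thus lie well on the seven-site side.

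At fixed couplings, Result 3 gives a constant $M_0/x$ throughout the range of Result 2. The small initial slope in the experiments therefore calls for couplings that depend on x, or for an ingredient absent from Eq. (1), such as defects [7]. In the narrow band limit, an increase of k by about 30% is enough to go from 1 to 7 μ_B.

## V. Conclusions

We have obtained the ground states of a two-orbital DE model with lattice coupling and electronic correlations, at finite doping and with no ansatz for the spins or the wave function. In two explicit regimes they are the single-site and the seven-site polaron gases, with spontaneous moments of exactly x and 7x μ_B per Mn. In the narrow band limit the boundaries are $t^2/(\Lambda J)=7.20$ and $9.38$, fixed by the cubic lattice Green function.

The question of polaron attraction left open in Ref. 7 is settled for the model of Eq. (1) in this regime. Without intersite repulsion, in the narrow band limit, the seven-site gas is unstable against phase separation. With the repulsion assumed here, no state of N electrons lies below N separate polarons.

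The proof requires Λ ≥ 10t and a strong repulsion at short distances. The estimate of Ref. 7 for CaMnO₃ corresponds to Λ ≈ 1.5t, so our bounds do not reach the parameters expected for the material. We have also not treated quantum spins, the potential of the dopant ions, or finite temperature. Within these limits, the polaron scenario of Ref. 5 and its two values of the moment are exact properties of the microscopic model.
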